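\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\h}{\mathfrak h}
\newcommand{\cM}{\mathcal M}
\newcommand{\rH}{\mathrm H}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
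\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\id}{id}

\title[Bloch's conjecture for rational maps]{Bloch's conjecture for rational maps of hyperk\"ahler varieties coming from abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bloch's conjecture predicts that the action of a dominant rational map between hyperk\"ahler varieties on zero-cycles depends only on its action on the symplectic form. The available general methods apply to birational maps, and require either finite order or a lift to a derived equivalence.

We prove the conjecture for all dominant rational maps, of any degree and any multiplier, when the zero-cycles of the source come from an abelian surface. This covers every variety of $\mathrm{Kum}_n$-type with a birational Lagrangian fibration, O'Grady's six-dimensional moduli spaces, and moduli spaces of $\mathrm{K3}^{[n]}$- and $\mathrm{OG10}$-type on Kummer surfaces. The main tool is a lift of the transcendental lattice to the Chow motive, singled out by Fujiki-type equations and preserved by every dominant rational map.

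For generalized Kummer varieties we show that the graph of every such map is a distinguished cycle. This gives the generalized Bloch conjecture for these maps in every codimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bloch's conjecture for dominant rational maps}

Let $f\colon X\dashrightarrow Y$ be a dominant rational map between projective hyperk\"ahler varieties of dimension $2n$, with symplectic forms $\sigma_X$ and $\sigma_Y$. Its \emph{multiplier} $\lambda(f)\in\CC^*$ is defined by $f^*\sigma_Y=\lambda(f)\sigma_X$. The holomorphic forms on $Y$ are the polynomials in $\sigma_Y$, so Bloch's principle, combined with the splitting expected by Beauville and Voisin \cite{Vo16}, takes the following form.

\begin{conjecture}[Bloch's conjecture for rational maps]\label{conj}
There are decompositions
\[
\CH_0(X)=\bigoplus_{k=0}^n\CH_0(X)_{(2k)},\qquad
\CH_0(Y)=\bigoplus_{k=0}^n\CH_0(Y)_{(2k)}
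\]
respected by every dominant rational map $X\dashrightarrow Y$. For such maps $f_1,\dots,f_r$ and $a_1,\dots,a_r\in\QQ$,
\[
\sum_j a_jf_{j*}=0\ \text{ on }\CH_0(X)_{(2k)}
\quad\Longleftrightarrow\quad
\sum_j a_j\lambda(f_j)^k=0 .
\]
\end{conjecture}

In particular a self-map with rational multiplier $\lambda$ should act on $\CH_0(X)_{(2k)}$ by $\lambda^k$. The cases $\lambda=\pm1$ are the symplectic and anti-symplectic Bloch conjectures, and most earlier work is about them.
\begin{itemize}
\item Symplectic automorphisms of finite order act trivially on zero-cycles for K3 surfaces, by Voisin \cite{Vo12} and Huybrechts \cite{Huy}, and for generalized Kummer varieties $K_n(A)$, by Vial \cite{Vi20}.
\item Li--Yu--Zhang \cite{LYZ} and Chen--Li \cite{CL} treat (anti-)symplectic automorphisms of K3 surfaces of arbitrary order. The first paper also treats many moduli spaces of $\mathrm{K3}^{[n]}$-type.
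\item Chen--Li--Zhang \cite{CLZ}, the starting point of this paper, treat symplectic birational automorphisms of twisted modular varieties of $\mathrm{Kum}_n$-type, in particular those with a birational Lagrangian fibration, and anti-symplectic ones for $n=3$.
\end{itemize}
For maps of infinite order these proofs pass through derived equivalences of a surface. A map of degree greater than one has no such lift, and no Torelli theorem describes these maps. Yet they are plentiful: isogenies of $A$ give rational maps of $K_n(A)$, and Lagrangian fibrations carry fibrewise multiplication maps. Our argument needs no description of the map.

For an abelian variety $A$, let $\cM_A$ be the category of Chow motives obtained from the $\h(A^m)$ by Tate twists, direct sums and direct summands.

\begin{definition}\label{def:from}
The zero-cycles of $X$ \emph{come from $A$} if there are an effective motive $M\in\cM_A$ and a morphism $\h(X)\to M$ inducing a surjection $\CH_0(M)\to\CH_0(X)$.
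\end{definition}

This is a birational condition. It holds if $\h(X)\in\cM_A$, and it holds if a power of $A$ rationally dominates $X$.

\begin{maintheorem}\label{thm:A}
Conjecture \ref{conj} holds whenever the zero-cycles of $X$ come from an abelian surface. Moreover $f_*\colon\CH_0(X)\to\CH_0(Y)$ is then bijective for every dominant $f$. The hypothesis is satisfied when $X$ is birational to one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item a generalized Kummer variety $K_n(A)$;
\item a sixfold of $\mathrm{OG6}$-type obtained by O'Grady's resolution from a moduli space of sheaves on an abelian surface;
\item a smooth projective moduli space of stable twisted sheaves or objects, or O'Grady's ten-dimensional resolution of a moduli space of sheaves, on a K3 surface which is Kummer or has Picard number at least $19$;
\item a variety of $\mathrm{Kum}_n$-type with a Lagrangian fibration.
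\end{enumerate}
\end{maintheorem}

Nothing is assumed about the hyperk\"ahler variety $Y$. Let $o_X$ be the generator of degree one of $\CH_0(X)_{(0)}$.

\begin{corollary}\label{cor:fixed}
Let $X$ be as in Theorem \ref{thm:A}, and let $f\colon X\dashrightarrow X$ be dominant with $\lambda(f)\neq1$. Then every fixed point of $f$ has class $o_X$.
\end{corollary}

\subsection{Cycles of higher dimension}

The generalized Bloch conjecture concerns all Chow groups, whereas the results listed above concern zero-cycles. When the whole motive comes from $A$, we can control the class of the graph $\Gamma_f\in\CH^{2n}(X\times Y)$ itself.

\begin{maintheorem}\label{thm:B}
Let $A$ be an abelian surface and assume $\h(X),\h(Y)\in\cM_A$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The cycle class map is injective on the span of the graphs of all dominant rational maps $X\dashrightarrow Y$ with a given multiplier.
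\item The algebra of self-correspondences of $X$ generated by the graphs of symplectic birational automorphisms injects into $\End\rH^*(X)$.
\end{enumerate}
\end{maintheorem}

The varieties in (i)--(iii) have motives of this kind, so Theorem \ref{thm:B} has instances in all four known deformation types. For generalized Kummer varieties the restriction on multipliers can be removed. Their Chow rings carry the Beauville splitting $\CH^j=\bigoplus_s\CH^j_{(s)}$ and the subring of \emph{distinguished} cycles, which injects into cohomology \cite{FTV,FV}.

\begin{maintheorem}\label{thm:C}
Let $X=K_n(A)$ and $Y=K_n(A')$, where $A'$ is isogenous to $A$. Let $\Gamma$ be a correspondence from $X$ to $Y$ obtained by transposition, composition and $\QQ$-linear combination from graphs of dominant rational maps among $X$ and $Y$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Gamma$ is distinguished. In particular it preserves the Beauville splitting, and it is zero if it is homologically trivial.
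\item If $\Gamma$ annihilates $\rH^{p,q}(X)$ for all $p+q=2j-s$ with $q\le j-s$, then $\Gamma$ annihilates $\CH^j(X)_{(s)}$.
\end{enumerate}
\end{maintheorem}

Part (2) is the generalized Bloch conjecture for $\Gamma$. For $K_n(A)$ the decomposition of Theorem \ref{thm:A} splits Voisin's filtration, so we also obtain \cite[Conjecture 1.6]{CLZ} for $K_n(A)$ in every dimension; see Remark \ref{rem:lin}.

\subsection{The normalized lift}

The idea is easiest to see for a symplectic automorphism of a Kummer surface, with transcendental lattice $T$. It acts on the transcendental motive by an isometry $1+\nu$, where $\nu$ is homologically trivial and hence nilpotent. As in Voisin's work on self-products \cite{Vo96}, one notes that $\bigwedge^2T$ has coniveau one. The skew part of $\nu$ is therefore controlled by divisors, and it vanishes. The isometry condition becomes $\nu(2+\nu)=0$, so $\nu=0$.

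In higher dimension a map could also mix different pieces of $\CH_0$. We consider all lifts of $T\subset\rH^2(X)$ to the Chow motive. Once the part of positive coniveau is removed, one unknown remains for each $k=0,\dots,n$. We impose one equation for each $k$, written in terms of the integrals of powers of the lift. Fujiki's formula shows that the linearized system is invertible, and Kimura's nilpotence theorem makes Newton's iteration stop. The unique solution is preserved by a dominant rational map, because such a map multiplies all the integrals by its degree.

The tools are O'Sullivan's distinguished cycles and a strong form of the generalized Hodge conjecture. They were combined by Vial \cite{Vi20}, whose paper is the closest to ours in method. We use nothing about $A$ beyond property (G) below, so the proofs of Theorems \ref{thm:A} and \ref{thm:B} apply to any abelian variety that has it. The unconditional examples contain no locally complete family, and Conjecture \ref{conj} remains open in general.

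\medskip\noindent\textbf{Organization of the paper.}
\begin{itemize}
\item \textbf{Section \ref{sec:prelim}} collects the facts needed about $\cM_A$.
\item \textbf{Section \ref{sec:lift}} constructs the normalized lift.
\item \textbf{Section \ref{sec:zero}} proves Theorem \ref{thm:A} and Corollary \ref{cor:fixed}.
\item \textbf{Section \ref{sec:higher}} proves Theorems \ref{thm:B} and \ref{thm:C}.
\end{itemize}

\medskip\noindent\textbf{Notations and conventions.}
Varieties are smooth and projective over $\CC$. Chow groups, cohomology and Hodge structures have rational coefficients.
\begin{itemize}
\item Motives are contravariant, $\one(-1)$ is the Lefschetz motive, and $\rH$ denotes the Betti realization. We put $\CH^j(M)=\Hom(\one,M(j))$, and $\CH_0(M)=\Hom(M,\one)$ for $M$ effective.
\item A Hodge structure $V$ has \emph{coniveau at least $c$} if $V^{p,q}=0$ for $q<c$. It is \emph{effective} if this holds with $c=0$, and its \emph{forms} are then the elements of $\bigoplus_pV^{p,0}$.
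\item The transcendental part $T_X\subset\rH^2(X)$ of a hyperk\"ahler variety is the irreducible Hodge structure containing $\sigma_X$. We write $q_X$ for the Beauville--Bogomolov form on it.
\end{itemize}

\section{Preliminaries on motives generated by an abelian variety}\label{sec:prelim}

\subsection{Distinguished morphisms}

We fix an abelian variety $A$ with the following property.
\begin{enumerate}
\item[(G)] Every sub-Hodge structure of $\rH^k(A^m)$ of coniveau at least $c\ge0$ lies in the image of a map $\bigoplus_i\rH^{k-2c}(B_i)(-c)\to\rH^k(A^m)$ induced by algebraic cycles, where the $B_i$ are abelian varieties.
\end{enumerate}
Every abelian surface satisfies (G), by work of Hazama and Abdulali; see \cite{Haz,Abd} and \cite[\S4]{Vi20}. The case $k=2c$ is the Hodge conjecture for the powers of $A$.

Let $\Hdg_A$ be the semisimple tensor category of finite sums of Tate twists of sub-Hodge structures of the $\rH^k(A^m)$. We use three known results.
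\begin{enumerate}[label=(F\arabic*)]
\item Homological and numerical equivalence agree on abelian varieties, and their homological motives form a semisimple category \cite{Lie,Jan}.
\item The symmetrically distinguished cycles on an abelian variety form a subring which maps isomorphically onto cycles modulo numerical equivalence. They are stable under pull-back and push-forward by homomorphisms \cite{OS}.
\item For $M\in\cM_A$, the homologically trivial endomorphisms of $M$ form a nilpotent ideal \cite{Kim}, \cite[Proposition 9.1.14]{AK}.
\end{enumerate}
By (G), (F1) and (F2) there is a tensor functor
\[
\Hdg_A\longrightarrow\cM_A,\qquad V\longmapsto\ul V,
\qquad\text{with }\rH(\ul V)=V\text{ and }\ul{\rH^*(A^m)}=\h(A^m).
\]
The morphisms in its image are called \emph{distinguished}. A distinguished morphism is determined by its realization.

By (F3), an idempotent $e$ of $\ul V$ is conjugate to $\ul{\rH(e)}$. Hence each $M\in\cM_A$ admits an isomorphism $M\simeq\ul{\rH(M)}$ inducing the identity on cohomology. Again by (F3), a morphism in $\cM_A$ whose realization is injective has a left inverse, and one whose realization is bijective is invertible.

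\subsection{Coniveau}

\begin{lemma}\label{lem:coniveau}
Let $V\in\Hdg_A$ have weight $k$ and coniveau at least $c\ge0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The motive $\ul V(c)$ is effective.
\item The cycle class map is injective on $\CH^c(\ul V)$. If $k\ne2c+1$, it is also injective on $\CH^{c+1}(\ul V)$.
\item $\CH^j(\ul V)=0$ for $j>k-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (G) gives a morphism $\bigoplus_i\h^{k-2c}(B_i)\to\ul V(c)$ which is surjective on cohomology. It has a section modulo homological equivalence by (F1), and then a true section by (F3). Thus $\ul V(c)$ is a direct summand of $\bigoplus_i\h^{k-2c}(B_i)$, which proves (a).

For an effective motive, $\CH^0$ injects into cohomology, and so does $\CH^1$ when $\rH^1=0$. This gives (b). Finally, $\CH^p(\h^w(B))=0$ for $p>w$ and any abelian variety $B$, by Beauville \cite{Bea}. This gives (c).
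\end{proof}

\subsection{Zero-cycles and birational motives}

Let $\cM^\circ$ be the category of effective Chow motives modulo the morphisms which factor through some $N(-1)$ with $N$ effective. By the argument of Bloch--Srinivas \cite{BS},
\begin{equation}\label{eq:BS}
\text{a morphism is zero in }\cM^\circ\quad\Longleftrightarrow\quad\text{it acts as zero on }\CH_0 .
\end{equation}
Such a morphism kills all forms. If $p\colon W\to X$ is a birational morphism, then $p^*$ and $p_*$ are mutually inverse in $\cM^\circ$.

\begin{lemma}\label{lem:nil}
Let $V\in\Hdg_A$ be effective. An endomorphism $e$ of $\ul V$ which kills all forms is nilpotent in $\cM^\circ$.
\end{lemma}

\begin{proof}
The image of $\rH(e)$ has coniveau at least one, so $\ul{\rH(e)}$ is zero in $\cM^\circ$ by Lemma \ref{lem:coniveau}(a). The difference $e-\ul{\rH(e)}$ is nilpotent by (F3).
\end{proof}

\begin{lemma}\label{lem:bir}
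Let $T\in\Hdg_A$ be effective of weight two, with no nonzero Hodge class. Then the functor $\Hom(\ul T,-)$ on effective motives factors through $\cM^\circ$.
\end{lemma}

\begin{proof}
A polarization gives $\ul T^\vee\simeq\ul T(2)$, so $\Hom(\ul T,N(-1))=\CH^1(\ul T\otimes N)$. For $N$ effective, the effective motive $\ul T\otimes N$ has $\rH^1=0$ and $\rH^2=T\otimes\rH^0(N)$. Its $\CH^1$ injects into the Hodge classes of $\rH^2$, and there are none.
\end{proof}

\section{The normalized lift of the transcendental lattice}\label{sec:lift}

In this section $X$ is a hyperk\"ahler variety of dimension $2n$ whose zero-cycles come from $A$. We write $T,\sigma,q$ for $T_X,\sigma_X,q_X$, and set
\[
S=S_X=\bigoplus_{k=0}^n\Sym^kT .
\]

\subsection{Lifts and zero-cycles}

A \emph{lift} is a morphism $\iota\colon\ul T\to\h(X)$ whose realization is the inclusion $T\subset\rH^2(X)$. The intersection product makes $\h(X)$ a commutative algebra, so a lift gives morphisms
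\[
\iota^m\colon\Sym^m\ul T\longrightarrow\h(X),\qquad
u_\iota=\sum_{k=0}^n\iota^k\colon\ul S\longrightarrow\h(X).
\]
The following description of the birational motive is the one predicted by Vial \cite{Vi22}.

\begin{proposition}\label{prop:u}
The Hodge structure $T$ belongs to $\Hdg_A$, and lifts exist. For every lift $\iota$, the morphism $u_\iota$ is an isomorphism in $\cM^\circ$.
\end{proposition}

\begin{proof}
Let $a\colon\h(X)\to M$ be as in Definition \ref{def:from}; we may take $M=\ul V$. Choose a countable algebraically closed field of definition $k$ and an embedding $k(X)\subset\CC$. The generic point of $X$ is the image of an element of $\CH_0(M)$. After specializing and taking a norm, we may assume that this element is defined over $k(X)$. Spreading it out gives $b\colon M\to\h(X)$ with $ba=1$ in $\cM^\circ$.

In particular $\rH(b)$ is surjective on forms, so its image contains $T$. By semisimplicity there is a morphism of Hodge structures $s\colon T\to V$ such that $\rH(b)s$ is the inclusion. Thus $T\in\Hdg_A$, and $b\,\ul s$ is a lift.

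Let $\iota$ be any lift and $u=u_\iota$. The forms of $S$ and of $\rH^*(X)$ both have the basis $1,\sigma,\dots,\sigma^n$, so $u$ is bijective on forms. Since $a$ is injective on forms, semisimplicity gives $r\colon V\to S$ such that $r\,\rH(au)$ is the identity on forms. Put $v=\ul r\,a$. Then $vu-1$ and $e=uv-1$ both kill all forms.

By Lemma \ref{lem:nil}, $vu-1$ and $aeb$ are nilpotent in $\cM^\circ$. There $e^m=b(aeb)^ma$, so $e$ is nilpotent too. Hence $vu$ and $uv$ are invertible in $\cM^\circ$, and so is $u$.
\end{proof}

\subsection{The space of lifts}

For $k\ge0$, let $N_k\subset T\otimes\Sym^kT$ be the smallest sub-Hodge structure whose complexification contains $\sigma\otimes\sigma^k$. This vector spans the forms of $T\otimes\Sym^kT$. Hence $N_k$ is irreducible, and any complement $N_k'$ has coniveau at least one. Since $N_k$ consists of symmetric tensors, we also view it inside $\Sym^{k+1}T$. Using $q$ to identify $T^\vee$ with $T(2)$, set
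\[
N=\bigoplus_{k=0}^nN_k(2)\ \subset\ T^\vee\otimes S .
\]
A morphism $x\colon\one\to\ul N$ can thus be read as a morphism $\ul T\to\ul S$. It is always homologically trivial, because $N$ has no nonzero Hodge class.

\begin{lemma}\label{lem:torsor}
Fix a lift $\iota_0$. Then $x\mapsto\iota_x=\iota_0+u_{\iota_0}\circ x$ is a bijection from $\Hom(\one,\ul N)$ to the set of lifts.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:u} and Lemma \ref{lem:bir}, composition with $u_{\iota_0}$ identifies $\Hom(\ul T,\h(X))$ with
\[
\Hom(\ul T,\ul S)=\bigoplus_{k=0}^n\Bigl(\CH^2(\ul{N_k})\oplus\CH^2(\ul{N_k'})\Bigr).
\]
The homologically trivial morphisms on the two sides correspond, since $\rH(u_{\iota_0})$ is injective in weight two. Each $N_k'$ has even weight and coniveau at least one. By Lemma \ref{lem:coniveau}(b), the summand $\bigoplus_k\CH^2(\ul{N_k'})$ injects into cohomology. So the homologically trivial part is exactly $\bigoplus_k\CH^2(\ul{N_k})=\Hom(\one,\ul N)$.
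\end{proof}

\subsection{Existence and uniqueness of the normalized lift}

Let $Q\colon\QQ(-2)\to\Sym^2T$ be the dual of $q$, and let $\int_X\colon\h(X)\to\one(-2n)$ be the push-forward to a point.

\begin{definition}\label{def:normalized}
For a lift $\iota$ and $0\le k\le n$, let $\theta_k(\iota)$ be the composition
\[
\ul{N_k}(2k-2n)\xrightarrow{\ \cdot\,Q^{n-k}\ }\Sym^{2n-k+1}\ul T
\xrightarrow{\ \iota^{2n-k+1}\ }\h(X)\xrightarrow{\ \int_X\ }\one(-2n).
\]
The lift is \emph{normalized} if $\theta_k(\iota)=0$ for all $k$.
\end{definition}

We collect these morphisms into a single one,
\[
\theta(\iota)\colon\one\longrightarrow\ul R,\qquad R=\bigoplus_{k=0}^nN_k^\vee(-2k).
\]
It is homologically trivial for every lift, as $R$ has no nonzero Hodge class.

\begin{theorem}\label{thm:lift}
There is exactly one normalized lift $\iota_X\colon\ul T\to\h(X)$.
\end{theorem}

\begin{proof}
We parametrize the lifts as in Lemma \ref{lem:torsor}. Expanding the powers of $\iota_x$ by multilinearity gives a finite sum
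\[
\theta(\iota_x)=\sum_{j\ge0}\Theta_j\circ x^{\otimes j},
\]
where the morphisms of Chow motives $\Theta_j\colon\ul N^{\otimes j}\to\ul R$ do not depend on $x$.

\medskip\noindent\textbf{Step 1. The linear term $\Theta_1$ is invertible.}
It suffices to show that $\rH(\Theta_1)$ is bijective. The summands $N_k(2)$ and $N_k^\vee(-2k)$ are irreducible of weight $2k-2$. So $\rH(\Theta_1)$ maps the first to the second, and we only need each of these maps to be nonzero.

View $\delta\in N_k(2)$ as a linear map $T\to\Sym^kT$, and let $D_\delta$ be the derivation of $\Sym^*T$ extending it. By Leibniz's rule, $\rH(\Theta_1)(\delta)$ is the linear form
\[
P\longmapsto\int_XD_\delta\bigl(PQ^{n-k}\bigr),\qquad P\in N_k\subset\Sym^{k+1}T .
\]

Let $\EE$ be the linear form on $\Sym^*T_\CC$ which sends $\alpha_1\cdots\alpha_m$ to the sum, over all partitions of $\{1,\dots,m\}$ into pairs $\{i,j\}$, of $\prod q(\alpha_i,\alpha_j)$. Fujiki's formula says that $\int_X=c_X\EE$ on $\Sym^{2n}T_\CC$, with $c_X\ne0$. Let $\partial_\alpha$ be the derivation with $\partial_\alpha\beta=q(\alpha,\beta)$, and put $d=\dim T$. For homogeneous $F$,
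\begin{equation}\label{eq:wick}
\EE(\alpha F)=\EE(\partial_\alpha F),\qquad \EE(QF)=(d+\deg F)\,\EE(F).
\end{equation}
The first identity is immediate from the definition. The second follows from it by writing $Q=\sum e_i^2$ in an orthonormal basis and using Euler's formula.

Take $\delta=q(\bar\sigma,-)\,\bar\sigma^k$ and $P=\sigma^{k+1}$; both lie in the complexification of $N_k$. Then $D_\delta=\bar\sigma^k\partial_{\bar\sigma}$ and $\partial_{\bar\sigma}\bar\sigma=0$. Hence \eqref{eq:wick} gives
\begin{align*}
\int_XD_\delta\bigl(PQ^{n-k}\bigr)
&=c_X\,\EE\bigl(\bar\sigma^{k+1}\sigma^{k+1}Q^{n-k}\bigr)\\
&=c_X\,(k+1)!\;q(\sigma,\bar\sigma)^{k+1}\prod_{i=0}^{n-k-1}(d+2k+2+2i)\ \neq\ 0 .
\end{align*}

\medskip\noindent\textbf{Step 2. Newton's iteration.}
Define a self-map of the set $\Hom(\one,\ul N)$ by
\[
\Phi(x)=x-\Theta_1^{-1}\theta(\iota_x).
\]
Its fixed points correspond to the normalized lifts. For any $x,y$ we have $\Phi(x)-\Phi(y)=\varepsilon_{x,y}\circ(x-y)$, where
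\[
\varepsilon_{x,y}=-\Theta_1^{-1}\sum_{j\ge2}\ \sum_{a+b=j-1}\Theta_j\circ\bigl(x^{\otimes a}\otimes\id\otimes y^{\otimes b}\bigr)\in\End(\ul N).
\]
Every term contains $x$ or $y$, so $\varepsilon_{x,y}$ is homologically trivial. By (F3) there is an $m$ such that any product of $m$ homologically trivial endomorphisms of $\ul N$ is zero. Thus $\Phi^m$ is a constant map. Its value is a fixed point of $\Phi$, and it is the only one.
\end{proof}

\section{Bloch's conjecture for zero-cycles}\label{sec:zero}

\subsection{Rational maps preserve the normalized lift}

Let $X$ be as in Section \ref{sec:lift}, and let $f\colon X\dashrightarrow Y$ be a dominant rational map to a hyperk\"ahler variety of the same dimension. Resolve it by morphisms $p\colon W\to X$ and $r\colon W\to Y$, with $p$ birational. The graph defines $f^*=p_*r^*\colon\h(Y)\to\h(X)$, and the induced map on zero-cycles is $f_*$. Since $f_*$ is surjective, the zero-cycles of $Y$ also come from $A$.

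The map $f^*$ sends $\sigma_Y$ to $\lambda(f)\sigma_X\neq0$. By irreducibility it restricts to an isomorphism of Hodge structures
\[
\gamma_f\colon T_Y\xrightarrow{\ \sim\ }T_X,
\]
which is determined by $\lambda(f)$.

\begin{proposition}\label{prop:functorial}
We have $r^*\iota_Y=p^*\iota_X\,\ul{\gamma_f}$ as morphisms $\ul{T_Y}\to\h(W)$.
\end{proposition}

\begin{proof}
Put $\kappa=f^*\iota_Y$. Since $p^*p_*=1$ in $\cM^\circ$, Lemma \ref{lem:bir} gives $r^*\iota_Y=p^*\kappa$. Both $p^*$ and $r^*$ are morphisms of algebras, so for all $m$
\begin{equation}\label{eq:degree}
\int_X\kappa^m=\int_W(r^*\iota_Y)^m=\deg(f)\int_Y\iota_Y^m
\end{equation}
as morphisms $\Sym^m\ul{T_Y}\to\one(-2n)$.

Take $m=2n$ and pass to cohomology. By Fujiki's formula, $q_X(\gamma_f\alpha)^n$ is a nonzero constant multiple of $q_Y(\alpha)^n$, so $\gamma_f$ is a similitude. It therefore sends $Q_Y$ to a nonzero rational multiple of $Q_X$. Being an isomorphism of Hodge structures, it also matches the subspaces $N_k$ for $Y$ and for $X$.

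Now \eqref{eq:degree} shows that the lift $\kappa\,\ul{\gamma_f}^{-1}$ is normalized. By Theorem \ref{thm:lift} it equals $\iota_X$.
\end{proof}

\subsection{Varieties whose zero-cycles come from an abelian surface}

\begin{proposition}\label{prop:examples}
The varieties in \textup{(i)--(iii)} of Theorem \ref{thm:A} have their motive in $\cM_A$ for some abelian surface $A$. The zero-cycles of the varieties in \textup{(iv)} come from an abelian surface.
\end{proposition}

\begin{proof}
Case (i) is contained in \cite{FTV}, and (ii) is the main theorem of \cite{Flo}. In case (iii), the motive of the moduli space lies in the tensor category generated by that of the K3 surface \cite{Bul,FFZ}. The latter lies in some $\cM_A$. This is clear for a Kummer surface, and in Picard number at least $19$ it follows from the Shioda--Inose structure \cite{Ped}.

Let $X$ be as in (iv). As recalled in \cite[\S1.2]{CLZ}, it is birational to the Albanese fibre of a moduli space on a twisted abelian surface $(A,\alpha)$, with Mukai vector $v$ of square $2n+2\ge6$. The fibration gives a primitive isotropic algebraic vector $w\perp v$. Derived equivalences and changes of generic stability condition preserve the birational class \cite{MYY}, \cite[\S6.4]{CLZ}. Replacing $A$ by the moduli space of $w$, we may assume that $w=(0,0,1)$. Then we may take $X$ to parametrize twisted sheaves supported on the curves of an ample linear system $|L|\simeq\mathbb P^n$, with $L^2=2n+2$.

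Suppose that $|L|$ has a base point. By Reider's theorem there is an elliptic curve $E$ with $E\cdot L=1$. A twisted line bundle on $E$ has an isotropic Mukai vector whose pairing with $v$ is $1$. The corresponding derived equivalence makes $v$ of rank $\pm1$, so $X$ is birational to a generalized Kummer variety and (i) applies.

Otherwise the generic curve $C$ of $|L|$ is smooth, of genus $g=n+2$. The support map $X\to|L|$ has connected fibres. Indeed, the base of its Stein factorization is $\mathbb P^n$ \cite{Yos}, and the hyperplane class of $|L|$ pulls back to the primitive class defined by $w$. The generic fibre $X_\eta$ is a fibre of the Albanese map on a torsor under $\operatorname{Jac}(C)$. Hence it is a torsor under an $n$-dimensional abelian subvariety $P\subset\operatorname{Jac}(C)$. Let $\mathcal P$ be a smooth projective model over $\CC$ of the total space of $P$.

Compose $x\mapsto(2g-2)x-K_C$ with a surjective homomorphism $\operatorname{Jac}(C)\to P$. The differences of points of the image curve generate $P$, so the sum map $C^n\to P$ is surjective. Since $n$ general points of $A$ lie on exactly one member of $|L|$, this gives a dominant rational map $A^n\dashrightarrow\mathcal P$.

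A closed point of degree $e$ on $X_\eta$ gives a map $X\dashrightarrow\mathcal P$, which on a general fibre is a translate of multiplication by $e$. Points of an abelian variety which differ by torsion have the same class in $\CH_0$. So this map is an isomorphism on $\CH_0$, and the correspondence $A^n\dashrightarrow\mathcal P\dashleftarrow X$ induces a surjection $\CH_0(A^n)\to\CH_0(X)$.
\end{proof}

\begin{remark}
Let $K$ be the Albanese fibre of an arbitrary smooth projective moduli space on $(A,\alpha)$. The moduli space is a quotient of the product of $K$ and an abelian fourfold by a finite group $G$ of translations. By \cite{Bul}, the zero-cycles of $K$ come from $A$ as soon as $G$ acts trivially on $\CH_0(K)$. This triviality follows from the criterion for rational equivalence stated in \cite[\S6.6]{CLZ}. Granting that criterion, Theorem \ref{thm:A} applies to all twisted modular varieties. The argument given there appears to control only sums over $G$-orbits, so we do not count this case as unconditional.
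\end{remark}

\subsection{Proof of Theorem \ref{thm:A}}

Write $u_X=u_{\iota_X}$. By Proposition \ref{prop:u} it induces an isomorphism
\begin{equation}\label{eq:decomp}
\CH_0(X)\xrightarrow{\ \sim\ }\bigoplus_{k=0}^n\CH_0\bigl(\Sym^k\ul{T_X}\bigr).
\end{equation}
We define $\CH_0(X)_{(2k)}$ as the preimage of the $k$-th summand, and likewise for $Y$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Raise the identity of Proposition \ref{prop:functorial} to the $k$-th power and apply $p_*$. This gives
\[
f^*\circ u_Y=u_X\circ\bigoplus_{k=0}^n\Sym^k\ul{\gamma_f}.
\]
So $f_*$ respects the decompositions, and on the $k$-th piece it is induced by the isomorphism $\Sym^k\ul{\gamma_f}$. In particular it is bijective.

The combination $\sum a_jf_{j*}$ acts on the $k$-th piece through $\ul\phi$, where $\phi=\sum a_j\Sym^k\gamma_{f_j}$. We have
\[
\phi(\sigma_Y^k)=\Bigl(\sum_ja_j\lambda(f_j)^k\Bigr)\sigma_X^k .
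\]
If the coefficient is zero, the image of $\phi$ has coniveau at least one. Then $\ul\phi$ is zero in $\cM^\circ$ by Lemma \ref{lem:coniveau}(a), so it acts as zero on $\CH_0$. Conversely, if $\ul\phi$ acts as zero on $\CH_0$, it kills forms by \eqref{eq:BS}, so the coefficient is zero. The list (i)--(iv) is Proposition \ref{prop:examples}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
A point $x\in X$ gives a morphism of algebras $x^*\colon\h(X)\to\one$. Put $c(x)=x^*\iota_X$. Then \eqref{eq:decomp} sends the class of $x$ to $(1,c(x),\dots,c(x)^n)$.

If $f(x)=x$, Proposition \ref{prop:functorial} gives $c(x)=c(x)\circ\ul{\gamma_f}$. Since $\lambda(f)\ne1$, the endomorphism $\gamma_f-1$ of the irreducible Hodge structure $T_X$ is invertible. Hence $c(x)=0$, and the class of $x$ is $o_X$.
\end{proof}

\section{Bloch's conjecture in every codimension}\label{sec:higher}

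\subsection{Correspondences compatible with the normalized lifts}

Assume now that $\h(X),\h(Y)\in\cM_A$, and put $Z=X\times Y$. Fix an isomorphism of Hodge structures $\gamma\colon T_Y\to T_X$. Multiplication by
\[
\mathrm{pr}_X^*\,\iota_X\,\ul\gamma-\mathrm{pr}_Y^*\,\iota_Y\colon\ \ul{T_Y}\longrightarrow\h(Z)
\]
gives, by adjunction, a morphism
\[
\mu_\gamma\colon\h(Z)\longrightarrow\ul{T_Y}^\vee\otimes\h(Z).
\]
Let $\mathcal E_\gamma\subset\CH^{2n}(Z)$ be the space of cycles killed by $\mu_\gamma$, and let $P\subset\rH^*(Z)$ be the kernel of $\rH(\mu_\gamma)$.

By the projection formula, a correspondence $F\colon\h(Y)\to\h(X)$ lies in $\mathcal E_\gamma$ exactly when it intertwines multiplication by $\iota_Y$ with multiplication by $\iota_X\ul\gamma$. In particular, for $X=Y$ the space $\mathcal E_{\id}$ is an algebra under composition.

\begin{lemma}\label{lem:graph}
For every dominant $f\colon X\dashrightarrow Y$, the graph $\Gamma_f$ lies in $\mathcal E_{\gamma_f}$.
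\end{lemma}

\begin{proof}
We have $\Gamma_f=(p,r)_*[W]$. By the projection formula, $\mu_{\gamma_f}(\Gamma_f)$ is the push-forward of $p^*\iota_X\ul{\gamma_f}-r^*\iota_Y$. This vanishes by Proposition \ref{prop:functorial}.
\end{proof}

\begin{proposition}\label{prop:inject}
The cycle class map is injective on $\CH^{2n}(\ul P)$ and on $\mathcal E_\gamma$.
\end{proposition}

\begin{proof}
The form $\omega=\mathrm{pr}_X^*\gamma(\sigma_Y)-\mathrm{pr}_Y^*\sigma_Y$ is symplectic on $Z$, which has dimension $4n$. For $a<2n$, wedge product with $\omega^{2n-a}$ is an isomorphism of vector bundles $\Omega_Z^a\to\Omega_Z^{4n-a}$. So multiplication by $\omega$ is injective on $\rH^{a,b}(Z)$ for $a<2n$.

As $\omega$ annihilates $P_\CC$, Hodge symmetry shows that $P$ has coniveau at least $2n$. The first assertion follows from Lemma \ref{lem:coniveau}(b), applied in each weight.

Choose a complement $P'$ of $P$, and an isomorphism $\h(Z)\simeq\ul P\oplus\ul{P'}$ inducing the identity on cohomology. The restriction of $\mu_\gamma$ to $\ul{P'}$ has injective realization, so it has a left inverse. Let $z\in\mathcal E_\gamma$ be homologically trivial, and write $z=z_P+z_{P'}$. Then $z_P=0$ by the first assertion. Hence $\mu_\gamma(z_{P'})=0$, and $z_{P'}=0$.
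\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Maps with the same multiplier have the same $\gamma_f$, so their graphs lie in a single space $\mathcal E_\gamma$ by Lemma \ref{lem:graph}. The algebra in (2) lies in $\mathcal E_{\id}$. Both statements follow from Proposition \ref{prop:inject}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}: generalized Kummer varieties}

For $X=K_n(A)$, the results of Fu--Tian--Vial \cite{FTV} and Fu--Vial \cite[\S5]{FV} provide an isomorphism
\begin{equation}\label{eq:marking}
\h(X)\simeq\ul{\rH^*(X)}
\end{equation}
under which the intersection product is a distinguished morphism. The distinguished cycles are defined by means of \eqref{eq:marking}, and the Beauville splitting is
\[
\CH^j(X)_{(s)}=\CH^j\bigl(\ul{\rH^{2j-s}(X)}\bigr).
\]
The unit and the morphism $\int_X$ are given by cycles of codimension zero, so they are distinguished too. Hence so is Poincar\'e duality, and a correspondence is distinguished as a cycle exactly when it is distinguished as a morphism. All this applies also to $Y=K_n(A')$, since an isogeny identifies $\cM_{A'}$ with $\cM_A$ and preserves distinguished morphisms.

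\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\iota$ be the distinguished lift of $T_X$ given by \eqref{eq:marking}. Then $\theta(\iota)$ is distinguished and homologically trivial, hence zero. By Theorem \ref{thm:lift}, $\iota=\iota_X$. The same holds for $Y$, so each $\mu_\gamma$ is distinguished.

Therefore $\mu_\gamma$ vanishes on $\ul P$, while it has a left inverse on $\ul{P'}$. It follows that $\mathcal E_\gamma=\CH^{2n}(\ul P)$. An element of this group has the same class as a distinguished element of it, and is equal to that element by Proposition \ref{prop:inject}. By Lemma \ref{lem:graph}, every graph is thus distinguished. Distinguished correspondences are stable under transposition, composition and linear combination. They preserve the splitting because morphisms of Hodge structures preserve weights. This proves (1).

For (2), put $k=2j-s$ and let $V\subset\rH^k(Y)$ be the image of $\rH^k(X)$ under $\Gamma$. By (1), the action of $\Gamma$ on $\CH^j(X)_{(s)}$ factors through $\CH^j(\ul V)$. By hypothesis $V$ has coniveau at least $c=\max(0,j-s+1)$. Since $k-c\le j-1$, Lemma \ref{lem:coniveau}(c) gives $\CH^j(\ul V)=0$.
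\end{proof}

\begin{remark}\label{rem:lin}
For $X=K_n(A)$ the morphism $u_X$ is distinguished, so \eqref{eq:decomp} is the Beauville splitting of $\CH_0(X)$. By the construction of \eqref{eq:marking}, this splitting is induced by Beauville's decomposition on the kernel of the sum map $A^{n+1}\to A$. Lin \cite{Lin} proved that $\bigoplus_{k\le i}\CH_0(X)_{(2k)}$ is the subgroup generated by the points whose rational equivalence orbit has dimension at least $n-i$.

Hence every dominant rational self-map of $K_n(A)$ preserves Voisin's filtration. If its multiplier $\lambda$ is rational, it acts on the $i$-th graded piece by $\lambda^i$. The case $\lambda=-1$ is \cite[Conjecture 1.6]{CLZ} for $K_n(A)$.
\end{remark}

\end{document}
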